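\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\as}{\alpha_s}
\newcommand{\zb}{\bar z}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\hard}{\mathrm{hard}}
\newcommand{\fwd}{\mathrm{fwd}}
\newcommand{\ReP}{\mathrm{Re}\,}
\newcommand{\ImP}{\mathrm{Im}\,}
\title{\bf Higgs PET\\[2mm]
\large The off-shell interference beyond two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Perturbative Expansion in the Tail. The interference between the off-shell Higgs signal and the
$gg\to ZZ$ continuum is known at NLO in QCD; beyond that order its hard coefficient is borrowed
from the signal. We derive it to all orders in the two limits where it is singular, the top
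threshold and large invariant mass. At three loops this fixes the threshold singularities through
$O(1-s/4m_t^2)$ and every high-energy logarithm at leading power. Among the latter is the
contribution of a Reggeized gluon, which Goldstone equivalence at fixed angle misses.
\end{abstract}

\tableofcontents

\section{Introduction}

A bound on the Higgs width from the off-shell tail~\cite{KP,CM} requires the interference as well as
the signal. Ref.~\cite{CAT} bracketed the missing QCD corrections to the interference between an
additive and a multiplicative recipe. Following Ref.~\cite{Bonvini}, it also proposed a
soft-knowledge scenario, in which the process-dependent coefficient of the background is taken from
the signal and given a provisional error of $\pm10\%$. The NLO correction has since been
calculated~\cite{CECK,CDMRT,GMR19,DMSW,AJKM}. The guess has therefore moved to NNLO, which needs
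the three-loop continuum amplitude. To our knowledge no result for that amplitude has been published.

Here we derive its singular terms, and those of the higher orders, at the top threshold and at large
invariant mass. The main result is Proposition~\ref{main}. It is not a complete NNLO prediction, and
what remains unknown is listed in Section~\ref{thu}.

We work at lowest order in the electroweak couplings, with on-shell $Z$ bosons of mass $M$, a top
quark of pole mass $m$ and five massless quarks. ``To all orders'' means order by order in $\as$. The
factorization results that we use are stated where they are needed.

\section{An old cancellation}

At one loop the leading high-energy terms of the top box and of the Higgs diagram
cancel~\cite{GvdB}, as required by the equivalence of longitudinal bosons and Goldstone
bosons~\cite{ET}. The same is seen numerically at two loops~\cite{AJKM}. This leaves three questions:
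\begin{itemize}
\item What survives the cancellation at higher orders?
\item What replaces it near $2m$, where the signal has its second hump?
\item Does an argument made at fixed angle survive the angular integration?
\end{itemize}

\section{The background keeps a copy of the signal}

\subsection{The part of the continuum that interferes}

Consider $i\to Z(q_1)Z(q_2)+X$ for arbitrary QCD states $i$ and $X$, and let $s=(q_1+q_2)^2$. The $Z$
couples with strength $2M/v$ to
\begin{equation}
J^\mu=\sum_q\bar q\gamma^\mu(v_q-a_q\gamma_5)q,\qquad
a_t=\tfrac14,\quad v_t=\tfrac14-\tfrac23\sin^2\theta_W .
\end{equation}
With $O_S=m\,\bar tt$ and $O_P=m\,\bar t\,i\gamma_5t$, introduce
\begin{gather}
\Sigma=\langle X|O_S(0)|i\rangle,\qquad
T^{\mu\nu}=i\!\int\! d^4x\,e^{iq_1x}\langle X|\mathrm T\,J^\mu(x)J^\nu(0)|i\rangle,\nonumber\\
G=i\!\int\! d^4x\,e^{iq_1x}\langle X|\mathrm T\,O_P(x)O_P(0)|i\rangle .
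\end{gather}
For polarizations $e_{1,2}$ the signal amplitude is $A_S\,e_1^*\!\cdot e_2^*$ and the continuum is
$(4M^2/v^2)\,e^*_{1\mu}e^*_{2\nu}T^{\mu\nu}$. The polarization sum in their interference gives
\begin{equation}
\Pi^{\mu\nu}=g^{\mu\nu}-\frac{q_1^\mu q_1^\nu+q_2^\mu q_2^\nu-\omega\,q_1^\mu q_2^\nu}{M^2},\qquad
\omega=\frac{s}{2M^2}-1,\qquad N\equiv\Pi^\mu{}_\mu=2+\omega^2 .
\end{equation}

\begin{definition}
\emph{With a bar denoting the average over the direction of $q_1$ in the $ZZ$ rest frame,}
\begin{equation}
A_S=\frac{2M^2}{v^2}\,\frac{\Sigma}{s-M_H^2},\qquad
A_B=\frac{4M^2}{Nv^2}\,\overline{\Pi_{\mu\nu}T^{\mu\nu}} .
\label{AB}
\end{equation}
\end{definition}

Since $A_S$ does not depend on that direction, the signal $\mathrm S$ and the interference
$\mathrm I$ are integrals of $|A_S|^2$ and $2\ReP A_S^*A_B$ over the same measure. This holds for any
radiation. Only the $J=0$ wave of the continuum is needed.

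For $gg\to ZZ$ the two gluons must then have equal helicities. We write
\begin{equation}
\Sigma=\mathcal N F,\qquad
\mathcal N=\frac{\as}{8\pi}\,s\,\epsilon_1\!\cdot\epsilon_2\,\delta^{ab},\qquad
r=\frac{A_B}{A_S}=\frac{F_B}{F},
\end{equation}
which defines the continuum form factor $F_B$. Expanding in $\as/\pi$, the coefficient $F^{(k)}$ has
$k+1$ loops, and
\begin{equation}
F^{(0)}=\frac{2m^2}{s}\left[4-\beta^2\Big(\ln\frac{1+\beta}{1-\beta}-i\pi\Big)^2\right],
\qquad \beta^2=1-\frac{4m^2}{s}.
\label{F0}
\end{equation}
The form factor $F$ is known through three loops~\cite{DGMRS,CN}.

Both form factors have the infrared poles of two gluons in a colour singlet. We remove them with the
same five-flavour factor at a scale $\mu$, so $r$ is finite and independent of $\mu$. Radiation that
is softer than every other scale also multiplies both amplitudes by the same factor. In the soft
limit, therefore,
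\begin{equation}
\frac{\mathrm I}{\mathrm S}=2\ReP r,\qquad
\frac{\mathrm K_{\mathrm I}}{\mathrm K_{\mathrm S}}=\frac{\ReP r}{\ReP r^{(0)}} .
\label{soft}
\end{equation}
The soft-knowledge scenario assumes that $r$ receives no corrections. Our task is to compute them.

\subsection{The axial identity}

\begin{proposition}\label{ward}
To all orders, for any $i$ and $X$,
\begin{equation}
A_B=-c\,A_S-\frac{\omega\,\overline G}{Nv^2}
+\frac{4}{Nv^2}\,\overline{\big[M^2T^\mu{}_\mu-(q_1^\mu q_1^\nu+q_2^\mu q_2^\nu)T_{\mu\nu}\big]},
\qquad c=\frac{\omega\,(s-M_H^2)}{2NM^2}.
\label{axial}
\end{equation}
\end{proposition}

\begin{proof}
The anomaly cancels within each doublet, so $\partial\cdot J=-O_P/2$. The equal-time commutators are
\[
[J^0,J^\nu]=0,\qquad \delta(x^0)\,[J^0(x),O_P(0)]=\tfrac i2\,O_S\,\delta^4(x).
\]
There is no other contact term. It would carry the explicit factor $m$ of $O_P$, and by dimensions
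only $O_S$ is available. Integrating by parts once, and then again,
\begin{equation}
q_{1\mu}T^{\mu\nu}=\tfrac12\int\! d^4y\,e^{iq_2y}\langle X|\mathrm T\,J^\nu(y)O_P(0)|i\rangle,\qquad
q_{1\mu}q_{2\nu}T^{\mu\nu}=-\tfrac14\,(G+\Sigma).
\label{WI}
\end{equation}
Insert the second relation in Eq.~\eqref{AB}.
\end{proof}

This is the equivalence theorem with its remainder kept. The interference contains the piece
$-2c\,\mathrm S$, with $c\to1$ at large $s$, and this piece has the exact $\mathrm K$-factor of the signal.

\subsection{One function from threshold to infinity}

\begin{definition}
\emph{Let $\rho(s)$ be the tree-level ratio $A_B/A_S$ when $i$ is a top pair with $J^{PC}=0^{++}$ and
$X$ is empty.}
\end{definition}

The calculation in Appendix~\ref{tree} gives
\begin{equation}
\rho(s)=-\frac{s-M_H^2}{s-2M^2}\left\{\lambda-\frac{\omega^2}{N}\,\eta
-\frac{16\,(v_t^2+a_t^2)}{N}\Big[\lambda+\frac{\omega\,\eta}{\omega+1}\Big]\right\},
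\label{rho}
\end{equation}
\begin{equation}
\lambda=\frac1{2y}\ln\frac{1+y}{1-y},\qquad \eta=\frac{\lambda-1}{\beta^2},\qquad
y=\beta\sqrt{1-\omega^{-2}} .
\label{lam}
\end{equation}
The one-loop top amplitudes have a single cut in the physical region, through $t\bar t$, and only the
$0^{++}$ state contributes to it. As in Watson's theorem, their absorptive parts are proportional:
\begin{equation}
\ImP F^{(0)}_{B,\,\mathrm{top}}=\rho(s)\,\ImP F^{(0)}\qquad\text{for all }s>4m^2 .
\end{equation}
For $m=173$, $M=91.19$, $M_H=125$~GeV and $\sin^2\theta_W=0.223$, substitution gives
\begin{center}
\begin{tabular}{ccccc}
\hline
$\sqrt s$ & $2m$ & $500$ GeV & $1$ TeV & $\infty$\\
$\rho$ & $-0.66$ & $-0.76$ & $-0.89$ & $-1$\\
\hline
\end{tabular}
\end{center}
We shall see that the same function relates the leading QCD singularities at both ends of this range.

\section{The two ends of the tail}

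\begin{remark}
Earlier work on which this section rests:
\begin{itemize}
\item The projector $\Pi$ was used at two loops in Refs.~\cite{CECK,GMR19}. Ref.~\cite{GMR19} gives the
two-loop threshold expansion and notes that it starts with the P wave.
\item The threshold factorization is that of Ref.~\cite{GMR17}, developed for $gg\to H$ and $gg\to HH$.
\item The high-energy factorization of the $gg\to HH$ box is due to Ref.~\cite{JJSU}. Its double
logarithms at the next power are studied in Ref.~\cite{NLP}. Those of $F$ were resummed in
Ref.~\cite{LP}.
\item The two-loop diagram with two anomaly triangles is known exactly~\cite{CECK}, and its three-loop
analogue for $gg\to HH$ is computed in Ref.~\cite{DSSV}. What we add is its role at leading power in
the $J=0$ wave, and its resummation.
\end{itemize}
\end{remark}

Let $\zb=1-s/(4m^2)-i0$ and $L=\ln(s/m^2)$. The symbol $\asymp$ means equality up to terms analytic
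at $\zb=0$.

\begin{proposition}\label{main}
The following statements hold to all orders in $\as$.

{\rm(a)} Near threshold, counting $\as\sim\sqrt{\zb}$,
\begin{equation}
F_B\asymp\rho_0\Big(1+\rho_1\frac{\as}{\pi}\Big)F,\qquad \rho_0=\rho(4m^2),
\label{thr}
\end{equation}
up to corrections of second order in this counting. The constant $\rho_1$ is fixed by the two-loop
amplitudes. For $M\to0$,
\begin{equation}
\rho_0=-\frac23\Big(1-\frac{M_H^2}{4m^2}\Big),\qquad
\rho_1=\frac{16}3\ln2-\frac43-\frac{\pi^2}{6}\simeq0.72 .
\label{rho1}
\end{equation}

{\rm(b)} For $s\to\infty$, up to terms suppressed by a power of $m/\sqrt s$,
\begin{equation}
F_B=-F+F_{\hard}+F_{\fwd}.
\label{he}
\end{equation}
Here $F_{\hard}$ is the angular average of the leading-power $gg\to HH$ box, Eq.~\eqref{hard}. The term
$F_{\fwd}$ comes from $t$- and $u$-channel gluon exchange. At $\mu=m$,
\begin{equation}
F_{\fwd}=-\frac{\as}{\pi}\,\frac{m^2}{s}\,\Big[\Phi(\nu)+O\big(\as(\as L)^n\big)\Big],\qquad
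\Phi(\nu)=\int_0^\infty\! d\tau\,\tau^{-\nu}f^2(\tau),\qquad \nu=\frac{C_A\as L}{2\pi},
\label{fwd}
\end{equation}
with $f$ given in Eq.~\eqref{f}. For $M\to0$ and $|\nu|<1$,
\begin{equation}
\Phi(\nu)=\frac{24}{1+\nu}\sum_{k\ge0}\frac{(2+2\nu)_k}{k!\,(k+1+\nu)^4}
=24\zeta_3-(72\zeta_3+36\zeta_4)\,\nu+\dots
\label{Phi}
\end{equation}
\end{proposition}

Part (a) is derived in Section~\ref{hump} and part (b) in Sections~\ref{far} and~\ref{pipe}.

\subsection{On the second hump}\label{hump}

We use the factorization of Ref.~\cite{GMR17}. Through next-to-leading order in the non-relativistic
counting, the non-analytic part of the amplitude for two gluons and a hard $0^{++}$ source is
$C_{gg}\,C\,G_P(\zb)$. Here $G_P$ is the P-wave Coulomb Green function~\cite{BPR}, and $C_{gg}$ and $C$ are
the short-distance coefficients for producing and annihilating the pair.

This applies to $A_B$, for three reasons.
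\begin{itemize}
\item The source $\overline{\Pi_{\mu\nu}J^\mu J^\nu}$ is a rotational scalar and a colour singlet. Its
vector--axial part is odd under $C$ and does not couple to two gluons, and the rest is $0^{++}$.
\item It is hard. At threshold the top exchanged in $t\bar t\to ZZ$ is off shell by $2m^2-M^2$, so the
source matches onto local non-relativistic operators.
\item The bilinears $\chi^\dagger\psi$ and $\chi^\dagger\boldsymbol\sigma\psi$ are $0^{-+}$ and $1^{--}$. The only
$0^{++}$ bilinear with one derivative is $\chi^\dagger\boldsymbol\sigma\cdot\mathbf D\,\psi$. The others
contain two more derivatives or a field strength, and enter at second order or beyond. Operators
without heavy fields, such as those from the light-quark boxes, give terms analytic in $\zb$.
\end{itemize}
Thus $F_B$ and $F$ share $C_{gg}$ and $G_P$, and differ only in $C$. The ratio of the two coefficients
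is a series in $\as$, obtained by matching on an on-shell top pair. Its first term is $\rho_0$ by
definition. This proves Eq.~\eqref{thr}. The constant $\rho_1$ is evaluated in Appendix~\ref{const}.

The leading tower is explicit. With $\xi=C_F\as/(2\sqrt{\zb})$ and $\psi$ the digamma function,
\begin{equation}
F_B\asymp2\pi\rho_0\,\zb^{3/2}(1-\xi^2)\Big[1+\xi\big(\ln\zb+2\psi(1-\xi)\big)\Big].
\end{equation}
At three loops Eq.~\eqref{thr} reads $F_B^{(2)}\asymp\rho_0\,(F^{(2)}+\rho_1F^{(1)})$. We insert the expansion of
$F$ from Eq.~(8) of Ref.~\cite{DGMRS}, in its subtraction scheme with $\mu^2=-s$ and five light flavours.
The result is
\begin{equation}
\boxed{\begin{aligned}
F_B^{(2)}\asymp\rho_0\Big\{&-\frac{8\pi^3}{27}(3+\pi^2)\sqrt{\zb}\\
&+\frac{\pi^2}{54}\,\zb\,\Big[(238-15\pi^2+72\rho_1-138\,i\pi)\ln\zb-69\ln^2\zb\Big]\Big\}
\end{aligned}}
\label{three}
\end{equation}
with an error $O(\zb^{3/2})$, up to logarithms. This is the same depth as the threshold input from which
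the three-loop signal was reconstructed in Ref.~\cite{DGMRS}.

\subsection{Far out, at fixed angle}\label{far}

Divide the diagrams according to whether the two $Z$ bosons are attached to the same quark loop or to
different ones. Divide the angular integral into the two cones $|t|<m\sqrt s$ and $|u|<m\sqrt s$, and the
rest. This subsection treats the diagrams with both bosons on the same loop. All estimates hold up to
powers of logarithms.

\emph{Outside the cones.} The masses are small compared with all invariants. At fixed angle the tensor
$T^{\mu\nu}$ is dimensionless and has only logarithmic mass singularities. By Eq.~\eqref{WI}, one
contraction with $q_i$ produces $O_P$, and a loop with a single $O_P$ needs a further chirality flip.
The square bracket in Eq.~\eqref{axial} is therefore $O(M^2,m^2)$, whereas $\omega G=O(s\,m^2/M^2)$. Since
$c\to1$,
\begin{equation}
F_B=-F-\overline G/\mathcal N+\text{power corrections}.
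\end{equation}
At leading power the two factors of $m$ in $G$ come from the vertices, and the propagators of that loop
are massless. An odd number of Dirac matrices then separates the two factors $i\gamma_5$, so they cancel.
Hence $G$ equals the same correlator of two operators $O_S$, which is the box amplitude of $gg\to HH$.

For that amplitude we use Ref.~\cite{JJSU}. At leading power it is the massless amplitude, with the
$\overline{\rm MS}$ Yukawa coupling, times a process-independent factor $Z_m$ due to additional top loops.
No other logarithm of $m$ occurs at any order. Therefore
\begin{equation}
F_{\hard}=Z_m\,\frac{8\,\overline m^{\,2}(\mu)}{s}\,\overline H(\as,s/\mu^2),\qquad H=1+O(\as).
\label{hard}
\end{equation}
The function $\overline H$ has no large logarithms at $\mu^2=s$, and its dependence on $\mu$ follows from the
renormalization group. Its $O(\as)$ term is contained in Ref.~\cite{HH}, and $Z_m$ is known through
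$O(\as^2)$~\cite{WXYY}. All logarithms of $F_{\hard}^{(2)}$ are thus fixed.

\emph{Inside the cones.} Every $t$-channel cut crosses the loop that carries both bosons. At any fixed
order the exchange of two quarks and any number of gluons behaves as $s^0$. The amplitude is then no
larger than at fixed angle, and the same is true of its massless limit. The cones cover a fraction
$O(m/\sqrt s)$ of the sphere, so they contribute a power correction. The average in Eq.~\eqref{hard} may
be taken over all angles.

\subsection{Down the beam pipe}\label{pipe}

When the bosons sit on different loops, gluons alone can be exchanged, and the amplitude grows as $s$ at
fixed $t$. Its contribution to $F_B$, before averaging, is of order $s^0$ for $|t|\lesssim m^2$.

For $|t|\gg m^2$ write $e_L=q/M+O(M/\sqrt s)$. By Eq.~\eqref{WI} and the chirality argument above, each
longitudinal vertex is suppressed by $m^2/t$ or $M^2/t$. The contribution falls as $m^4/t^2$, so its
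integral over $t$ converges and the region outside the cones is a power correction. The average over the
cones is of order $m^2/s$, \emph{the same power as the signal}. This is $F_{\fwd}$, and Eq.~\eqref{he}
follows.

At lowest order, two loops, one gluon joins two triangles. Appendix~\ref{tri} shows that the
contribution to $F_B$ before averaging is
\begin{equation}
-\frac{\as}{2\pi}\,\big[f^2(-t/m^2)+f^2(-u/m^2)\big],
\label{dt}
\end{equation}
where, with $z=1-x-y$ and the integral taken over $x,y,z\ge0$,
\begin{equation}
f(\tau)=2\tau\!\int\! dx\,dy\,xz\left[\frac1{\tau xz-xyM^2/m^2-i0}-\frac1{1+\tau xz-xyM^2/m^2}\right].
\label{f}
\end{equation}

For the higher orders we use gluon Reggeization~\cite{Regge}. At leading logarithmic accuracy, single-gluon
exchange is multiplied by $(s/|t|)^{j(t)}$, where in $4-2\epsilon$ dimensions
\begin{equation}
j(t)=\frac{C_A\as}{2\pi}\Big[\frac1\epsilon-\ln\frac{|t|}{\mu^2}\Big].
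\end{equation}
Corrections to the vertices and the exchange of several Reggeons have fewer logarithms of $s$ per loop.
The infrared subtraction removes the pole. At $\mu=m$ the factor that remains is $\tau^{-\nu}$, with
$\tau=|t|/m^2$. The angular average is $s^{-1}\!\int d|t|$ and the two cones contribute equally, which gives
Eq.~\eqref{fwd}.

For $M\to0$ one has $f=w^2/\tau$, with $\tau=e^{w}(1-e^{-w})^2$. Integrating by parts,
\begin{equation}
\Phi(\nu)=\frac4{1+\nu}\int_0^\infty\! dw\,w^3\,e^{-(1+\nu)w}\,(1-e^{-w})^{-2-2\nu}.
\end{equation}
The binomial series gives the sum in Eq.~\eqref{Phi}. Its derivative at $\nu=0$ is
\[
-24\zeta_3+24\sum_{n\ge1}\Big[\frac{2(H_n-1)}{n^3}-\frac4{n^4}\Big]=-72\zeta_3-36\zeta_4 ,
\]
where $H_n$ is the harmonic number and $\sum_nH_n/n^3=\frac54\zeta_4$. This completes the proof of
Proposition~\ref{main}.

At three loops the term linear in $\nu$ is the only logarithm of $F_{\fwd}$ at $\mu=m$. For $M\to0$,
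\begin{equation}
\boxed{\;F_B^{(2)}=-F^{(2)}+F_{\hard}^{(2)}+\frac{m^2}{s}\,\big[\,18\,C_A\,(2\zeta_3+\zeta_4)\,L+\text{const}\,\big].\;}
\label{threeHE}
\end{equation}
For finite $M$, replace $18(2\zeta_3+\zeta_4)$ by $-\Phi'(0)/2$. All six powers $L^6,\dots,L$ of the three-loop
amplitude are thereby determined by known quantities. A single constant remains at leading power.

\subsection{What becomes of the K-factor?}\label{thu}

Borrowing the signal $\mathrm K$-factor amounts to setting $F_B^{(2)}=r^{(0)}F^{(2)}$. We can now say how
this fails.

\emph{At threshold} the singularities are multiplied by $\rho_0$, and not by $r^{(0)}$. Since
$F^{(0)}=2$ there, Eq.~\eqref{three} gives
\begin{equation}
r^{(2)}\asymp-\frac{4\pi^3}{27}(3+\pi^2)\,\big[\rho_0-r^{(0)}(4m^2)\big]\sqrt{\zb}+\dots
\end{equation}

\emph{At large mass} put $x=\as L^2/(4\pi)$. At $\mu^2=s$ the double logarithms of the signal
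are~\cite{LP}
\[
F=-\frac{2m^2}{s}\,L^2\,g\big((C_A-C_F)x\big),\qquad
g(w)={}_2F_2\big(1,1;\tfrac32,2;\tfrac w2\big)=1+\frac w6+\frac{w^2}{45}+\dots
\]
The term $F_{\hard}$ has none at this scale. The term $F_{\fwd}$ has none at $\mu=m$, and it evolves according to
$d\ln F_{\fwd}/d\ln\mu=(C_A\as/\pi)\ln(s/\mu^2)+\dots$, which supplies a factor $e^{C_Ax}$. Keeping the double
logarithms of each term,
\begin{equation}
r=-1-\frac{1}{L^2\,g\big((C_A-C_F)x\big)}\Big[\,4-\frac{\as}{2\pi}\,\Phi(0)\,e^{C_Ax}\Big].
\label{DL}
\end{equation}
In the soft limit, with the highest power of $L$ retained at each order,
\begin{equation}
\frac{\mathrm K_{\mathrm I}}{\mathrm K_{\mathrm S}}
=1-\frac{C_A-C_F}{6}\,\frac{\as}{\pi}+\frac{(C_A-C_F)^2}{720}\,L^2\Big(\frac{\as}{\pi}\Big)^2+\dots
\end{equation}
The NNLO hard coefficient of the signal grows as $L^4$. In the ratio, its $L^4$ and $L^3$ terms cancel.

\begin{remark}
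A cut $p_T^Z>\sqrt s/4$, as in Ref.~\cite{CAT}, removes $F_{\fwd}$, and Eq.~\eqref{DL} then tends to $-1$.
In units of the LO signal, $\mathrm S+\mathrm I$ tends to $-\mathrm K_{\mathrm S}$. The additive,
intermediate and multiplicative recipes give $\mathrm K_{\mathrm S}-2$,
$\mathrm K_{\mathrm S}-2\sqrt{\mathrm K_{\mathrm S}}$ and $-\mathrm K_{\mathrm S}$. In this limit the last one is selected at
every order.

Without the cut, $e^{C_Ax}$ eventually outgrows $g(w)\sim w^{-3/2}e^{w/2}$. The resummed cancellation is
therefore not uniform in the angle. This statement concerns the amplitude and soft radiation; we make
no such claim for the fully inclusive rate.
\end{remark}

The function $r$ is what matters for the width. If the signal amplitude is scaled by $\kappa$, with
$\Gamma_H\propto\kappa^2$, the rate in this wave is proportional to $|\kappa+r|^2$. A constant real error
$\delta r$ therefore mimics $|\delta\Gamma_H/\Gamma_H|=2|\delta r|$ near $\kappa=1$.

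\begin{center}{\bf Balance of the theoretical uncertainty at NNLO}\end{center}
\begin{itemize}
\item[$\checkmark$] The piece $-2c\,\mathrm S$ of the interference is exact at every mass, including all
real radiation.
\item[$\checkmark$] The terms $\sqrt{\zb}$, $\zb\ln\zb$ and $\zb\ln^2\zb$ of the three-loop amplitude are fixed.
\item[$\checkmark$] All its high-energy logarithms at leading power are fixed. An unknown constant
$8km^2/s$ in $F_B^{(2)}$ changes $r$ by $0.21\,|k|\,(\as/\pi)^2$ in modulus at 1~TeV, by Eq.~\eqref{F0}. This
weight decreases as $4/L^2$.
\item[$\times$] The analytic terms at threshold and the power corrections at large mass are not fixed.
The latter matter at the LHC: already at one loop they leave a fraction $1+\rho$ of the absorptive
part uncancelled, which is $0.11$ at 1~TeV. The integral $\Phi$ also converges slowly.
\item[$\times$] Hard radiation in the remainder of Eq.~\eqref{axial} is not computed.
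\item[$\times$] Nothing is gained well below $2m$, where light quarks dominate. This includes the minimum
of the lineshape near 234~GeV.
\end{itemize}

\section{Conclusions}

Above the top threshold, the continuum that interferes with the Higgs boson contains a calculable
multiple $\rho(s)$ of the signal. That multiple carries the leading Coulomb singularities and the leading
mass logarithms to all orders. The next Coulomb tower needs one constant, which two loops provide. At
large mass the remainder is a massless Higgs-pair box plus a Reggeized gluon.

Eqs.~\eqref{three} and~\eqref{threeHE} go one loop beyond the existing calculations. They replace an
assumption of the soft-knowledge scenario by a result in both limits, and any future NNLO calculation or
interpolation must reproduce them. They do not yet provide a numerical NNLO error band for the whole
lineshape.

\appendix

\section{The ratio $\rho$}\label{tree}

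Let $k_1,k_2$ be the momenta of $t,\bar t$. Put $p=k_1-q_1$, $D=p^2-m^2$ and $E=q_1\cdot q_2=\omega M^2$.
In the rest frame $D=-E\,(1-y\cos\theta)$, with $y$ as in Eq.~\eqref{lam}. Hence
\begin{equation}
\overline{1/D}=-\lambda/E,\qquad \overline{(D+E)/D}=-\beta^2\eta .
\label{avg}
\end{equation}
We have $\Sigma=m\,\bar vu$ and $T^{\mu\nu}=-\bar v\,Y^{\mu\nu}u/D+\text{crossed}$, where
\begin{equation}
Y^{\mu\nu}=(v_t^2+a_t^2)\,\gamma^\nu(\sla p+m)\gamma^\mu-2a_t^2\,m\,\gamma^\nu\gamma^\mu
-2v_ta_t\,\gamma^\nu\sla p\,\gamma^\mu\gamma_5 .
\end{equation}
The $0^{++}$ state is selected by
$\{Y\}=\mathrm{Tr}[(\sla k_2-m)Y(\sla k_1+m)]/(2s\beta^2)$. The traces needed are
\begin{equation}
\{1\}=1,\qquad \{\sla p\}=m\Big[1-\frac{2(D+E)}{s\beta^2}\Big],\qquad
\{\sla q_2\sla q_1\}=E-\frac{D+E}{\beta^2}.
\end{equation}
The $\gamma_5$ term vanishes, because there are only three independent momenta. The first term of $Y$ is
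conserved once the crossed diagram is added, so there $\Pi\to g$ and one obtains $4m-2\sla p$. In the second
term $\Pi_{\mu\nu}\gamma^\nu\gamma^\mu=2+\omega\,\sla q_2\sla q_1/M^2$. The crossed diagram doubles the average.
Using Eq.~\eqref{avg},
\begin{equation}
\frac{\overline{\Pi\cdot T}}{\Sigma}
=-4\left\{a_t^2\Big[\frac{N\lambda}{E}-\frac{\omega\eta}{M^2}\Big]
-(v_t^2+a_t^2)\Big[\frac\lambda E+\frac{2\eta}{s}\Big]\right\}.
\label{PT}
\end{equation}
Multiplication by $2(s-M_H^2)/N$ gives Eq.~\eqref{rho}.

As a check, take $v_t=0$ and $\beta\to0$, and put $r_Z=M^2/s$. The brace in Eq.~\eqref{PT} becomes
\[
\frac{a_t^2}{3s}\,\frac{1-6r_Z+18r_Z^2-16r_Z^3}{r_Z^2\,(1-2r_Z)^2}.
\]
This is the dependence on $r_Z$ of the one-loop threshold coefficient in Eq.~(A5) of Ref.~\cite{GMR19}.

\section{The constant $\rho_1$}\label{const}

By Eq.~\eqref{thr}, $\rho_1$ is the relative $O(\as/\pi)$ correction to the coefficient of $\zb^{3/2}$ in
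$F_B$, minus that in $F$. The subtractions of Refs.~\cite{GMR19,DGMRS} coincide at $\mu^2=-s$. For the
signal the correction is $-(124+15\pi^2)/72$~\cite{DGMRS}.

For the continuum it is the angular average of the coefficients given in Ref.~\cite{GMR19}, for any $M$.
When $r_Z\to0$ the axial part dominates. The ratio of their Eqs.~(A9) and~(A5), converted from
$\as/4\pi$ to $\as/\pi$, becomes
\begin{equation}
\frac1{48}\Big[64\,C_0-192-9\pi^2+312\ln2-2\,(3\pi^2+168\ln2-136)\,\frac{p_T^2}{s}\Big].
\end{equation}
In this limit their scalar triangle is
\[
C_0=-\!\int_{x+y\le1}\frac{dx\,dy}{x^2-y^2+2y}=\int_0^1\!dw\,\frac{\ln2w}{1-2w}=-\frac{\pi^2}{8}.
\]
With $\overline{p_T^2/s}=1/6$ the average is $-3\pi^2/8-55/18+(16/3)\ln2$. Subtracting the signal gives
Eq.~\eqref{rho1}.

\section{Two triangles}\label{tri}

We use Rosenberg's representation of the axial triangle~\cite{Rosenberg}. Let one gluon $(p,\epsilon)$ be on
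shell, and let the other have virtuality $t$ and couple to a conserved current. For a physical $Z$
polarization $e$, the Schouten identity leaves one structure, $\varepsilon^{\alpha\beta\mu\sigma}\epsilon_\alpha p_\mu e_\sigma$.
For a quark of mass $m_q$ its coefficient is proportional to
\[
a_q\,|t|\int\! dx\,dy\,\frac{xz}{m_q^2+|t|\,xz-M^2xy}.
\]
The light doublets cancel, and the $b$--$t$ difference is Eq.~\eqref{f}.

For $M\to0$ the vertex must become that of $O_P$, by Eq.~\eqref{WI}. For a heavy top the latter is
$(\as/8\pi)\,G^a_{\mu\nu}\tilde G^{a\mu\nu}$, up to a sign that drops out, and $f\to1$. This fixes the
normalization. The longitudinal amplitude is $-V_1\!\cdot V_2/(v^2t)$, with
\begin{equation}
V_i^\beta=\frac{\as}{2\pi}\,f\;\varepsilon^{\alpha\beta\mu\sigma}\,\epsilon_{i\alpha}\,p_{i\mu}\,(Me_i)_\sigma .
\end{equation}
Transverse bosons have relative weight $1/\omega$ in $A_B$ and can be dropped. For $|t|\ll s$ we may replace
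$Me_i$ by $q_i$. The product of the two Levi-Civita tensors is then minus the determinant
\begin{equation}
\epsilon_1\!\cdot\epsilon_2\Big[\frac s2\,q_1\!\cdot q_2-(p_1\!\cdot q_2)(p_2\!\cdot q_1)\Big]
-\frac s2\,(\epsilon_1\!\cdot q_2)(\epsilon_2\!\cdot q_1)
\simeq\epsilon_1\!\cdot\epsilon_2\Big[-\frac{st}2+\frac{st}4\Big].
\end{equation}
Here we used $(\epsilon_1\cdot q_2)(\epsilon_2\cdot q_1)=\epsilon_1\cdot\epsilon_2\,p_T^2/2$ for equal helicities, and
$p_T^2\simeq-t$. Hence
\[
\frac{V_1\cdot V_2}{t}=\frac{\as^2}{16\pi^2}\,s\,f^2\,\epsilon_1\!\cdot\epsilon_2\,\delta^{ab}.
\]
Dividing by $-\mathcal N$ and adding the $u$ channel gives Eq.~\eqref{dt}.

\end{document}
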